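\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lp}{L}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Minimal self-joinings of interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every irreducible permutation other than a rotation, the interval exchange transformations with minimal self-joinings form a set of full Hausdorff dimension.
In particular the same is true of the mildly mixing ones, which was previously known for type W permutations.
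\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\Lambda$ be the simplex of vectors in $\R^d$ with positive entries summing to $1$.
Given $\lambda \in \Lambda$ and a permutation $\pi$ of $\{1,\dots,d\}$, cut $[0,1)$ into consecutive half-open intervals $I_1,\dots,I_d$ of lengths $\lambda_1,\dots,\lambda_d$ and translate them so that $I_a$ lands in position $\pi(a)$.
The resulting bijection $T$ is the \define{interval exchange transformation} $(\lambda,\pi)$.
It preserves Lebesgue measure $\mu$.
One calls $\pi$ \define{irreducible} if it preserves no set $\{1,\dots,k\}$ with $1 \le k < d$, and a \define{rotation} if $\pi(a+1) \equiv \pi(a) + 1$ modulo $d$ for all $a < d$.

For irreducible $\pi$ almost every $T$ is uniquely ergodic, by work of Masur~\cite{Mas82} and Veech~\cite{Vee82}.
If $\pi$ is not a rotation then almost every $T$ is weakly mixing by a theorem of Avila and Forni~\cite{AF07}, and Avila and Leguil~\cite{AL18} showed that the exceptions do not have full Hausdorff dimension.
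On the other hand no $T$ is mixing~\cite{Kat80} and almost every $T$ is rigid~\cite{Vee84}.
So only a null set of $T$ can be \define{mildly mixing}, meaning free of non-trivial rigid factors.
Robertson~\cite{Rob19} proved that this null set has full Hausdorff dimension when $\pi$ is of type W (see Section~\ref{sec:rauzy}).

In this paper we remove the type W hypothesis and strengthen the conclusion.
A \define{self-joining} of $T$ is a $T \times T$ invariant measure on $[0,1)^2$ with both marginals equal to $\mu$.
An ergodic $T$ has \define{minimal self-joinings}~\cite{Rud79} if each of its ergodic self-joinings is either $\mu \times \mu$ or carried by the graph of a power of $T$.
Such a transformation has no non-trivial proper factors, commutes only with its powers, and is mildly mixing (see~\cite{Gla03}).

\begin{theorem}
\label{thm:main}
Let $\pi$ be an irreducible permutation of $\{1,\dots,d\}$ that is not a rotation and let $O \subset \Lambda$ be open and non-empty.
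The set of $\lambda \in O$ for which $(\lambda,\pi)$ is linearly recurrent and has minimal self-joinings has Hausdorff dimension $d-1$.
In particular, so does the set of $\lambda \in O$ for which $(\lambda,\pi)$ is mildly mixing.
\end{theorem}

No further permutations can be included, because reducible permutations and rotations never give weakly mixing transformations.

For three intervals, examples with minimal self-joinings go back to del Junco~\cite{dJ83}, and Ferenczi, Holton and Zamboni~\cite[Theorem~4.1]{FHZ05} proved that linear recurrence suffices.
Their theorem disposes of all permutations of genus one, so what is new here is genus at least two, where we know of no earlier example with minimal self-joinings.
In higher genus linear recurrence is not enough: the non-rigid square-tiled examples of Ferenczi and Hubert~\cite{FH19} have eigenfunctions.
Nor do minimal self-joinings follow from mild mixing, even in rank one~\cite{CR26}.
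We remark that almost every exchange of three intervals has a very large set of self-joinings, by work of Chaika and Eskin~\cite{CE21}.

The proof plays two estimates against each other.
The first says that a set of times, all of which correlate a given function with one and the same pattern, has at most polylogarithmic size.
The second says that a counterexample to minimal self-joinings would produce polynomially many such times, because of the second Lyapunov exponent.
Both hold for lengths chosen by a Cantor construction.

Several ingredients are adapted from earlier work.
Lemma~\ref{lem:veech} is a form of Veech's eigenvalue criterion~\cite{Vee84}, and its proof, like Robertson's, compares orbits across discontinuities.
Weighting a line by a negative power of its distance to the origin is an idea of Avila and Forni~\cite{AF07}; we average this weight against a spectral measure.
Forbidden words are avoided using a weight of the kind found in Miller~\cite{Mil12}.
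Reading off several shifts from one generic pair of orbits is the method of del Junco, Rahe and Swanson~\cite{dJRS80}, and Proposition~\ref{prop:sparse} is in the spirit of bounds for large Fourier coefficients of self-similar measures~\cite{Tsu15}.

Sections~\ref{sec:rauzy} and \ref{sec:recurrence} collect what we use about Rauzy induction and linear recurrence.
The first estimate occupies Sections~\ref{sec:resonances} and \ref{sec:rigidity}, and Section~\ref{sec:towers} prepares the second.
We choose the lengths in Section~\ref{sec:lengths} and finish the proof in Section~\ref{sec:proof}.

\section{Rauzy induction}
\label{sec:rauzy}

Fix $\pi$ and $O$ as in Theorem~\ref{thm:main}.
We use Rauzy--Veech induction with labelled intervals, for which~\cite{Via06} is a reference.
A \define{loop} is a path from $\pi$ to $\pi$ in the Rauzy diagram.
For a path $w$ starting at $\pi$ let $\Lambda_w$ be the open simplex of those $\lambda$ whose induction begins with $w$.
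For such $\lambda$ the path produces an interval $J$ on which the first return map of $T$ exchanges $d$ intervals $J(a)$ with return times $h(a)$.
The intervals $T^i J(a)$ with $0 \le i < h(a)$ are the \define{floors} of the \define{tower} $a$, and the floors of all the towers partition $[0,1)$.
The \define{itinerary} of a point is the sequence of intervals $I_b$ its orbit visits.
The itinerary along a tower depends only on $w$.
One step of the induction concatenates the itinerary of one tower, the \define{loser}, with that of another, the \define{winner}, and leaves the remaining itineraries unchanged.

Let $B_w \in \mathrm{GL}(d,\Z)$ be the matrix whose $(a,b)$ entry counts the floors of the tower $a$ that lie in $I_b$.
Then $B_{ww'} = B_{w'} B_w$ and $h = B_w \one$, where $\one = (1,\dots,1)$, and $\lambda$ is the image under $B_w^*$ of the vector of lengths of the $J(a)$.
We identify $\phi \in \R^d$ with the \define{step function} equal to $\phi(a)$ on $I_a$, so that $B_w \phi$ lists the sums of $\phi$ along the towers.
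Norms on $\R^d$ are Euclidean.

Following Veech, permute $\{0,\dots,d\}$ by setting $\varsigma(0) = \pi^{-1}(1) - 1$ and $\varsigma(\pi^{-1}(d)) = d$, and $\varsigma(j) = \pi^{-1}(\pi(j)+1) - 1$ for the remaining $j$.
One says $\pi$ is \define{type W} if $0$ and $d$ lie in different orbits of $\varsigma$.
Veech~\cite{Vee82,Vee84} attaches to $\pi$ a finite set $\Upsilon \subset \Z^d$ with the following properties.
The space $H = \Upsilon^\perp$ contains a positive vector, and its dimension, which is twice the \define{genus} of $\pi$, is $d+1$ minus the number of orbits of $\varsigma$.
For every loop $w$ the matrix $B_w^*$ permutes $\Upsilon$, so $B_w H = H$.
If $\pi$ is type W then $\langle b, \one \rangle = \pm 1$ for some $b \in \Upsilon$, and otherwise $\one \in H$.

For almost every $\lambda$ the induction returns to $\pi$ infinitely often and the simplices $\Lambda_w$ containing $\lambda$ shrink to a point~\cite{Vee82}.
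By irreducibility, the $\lambda$ for which an interior endpoint of some $I_a$ equals an interior endpoint of some $TI_b$ lie in finitely many hyperplanes.
We can therefore fix a loop $\gamma$ such that the closure of $\Delta = \Lambda_\gamma$ lies in $O$ and misses these hyperplanes.
All entries of $B_\gamma$ are positive; let $D$ be the largest.
Put $\Delta_w = \Lambda_{w\gamma}$ for loops $w$, and normalize Lebesgue measure on $\Lambda$ so that $\vol(\Delta) = 1$.

Call a loop \define{admissible} if it begins with $\gamma$.
The projective action of $B_w^*$ has Jacobian $\langle \one, B_w^* \lambda \rangle^{-d}$, which varies by at most a fixed factor $K$ over $\Delta$.
Hence
\begin{equation}
\label{eqn:distortion}
\vol(\Delta_{ww'}) \ge K^{-1} \vol(\Delta_w) \vol(\Delta_{w'})
\end{equation}
whenever $w$ is a loop and $w'$ is admissible.
Non-negative matrices do not expand the Hilbert metric and positive ones contract it, so there are $c_0, C_0 > 0$ depending only on $\gamma$ with
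\begin{equation}
\label{eqn:contraction}
\diam \Lambda_w \le C_0 e^{-c_0 k} \quad \textrm{if $\gamma$ occurs $k$ times in $w$.}
\end{equation}

For $L$ at least the length of $\gamma$, an \define{$L$-block} is an admissible loop $w$ such that $\gamma$ occurs exactly $L+1$ times in $w\gamma$.
The $L$-blocks are the branches of the $L$th iterate of the first return map of the normalized induction to $\Delta$.
Their simplices $\Delta_w$ are disjoint and cover almost all of $\Delta$.
Zorich's integrability theorem~\cite{Zor96} gives
\begin{equation}
\label{eqn:integrable}
\sum_{w \textrm{ an $L$-block}} \vol(\Delta_w) \log \max \{ \|B_w\|, \|B_w^{-1}\| \} = O(L).
\end{equation}

Let $\mathscr{C}$ be the cone of non-zero, non-negative vectors in $H$.
Let $\mathscr{L}$ be the set of affine lines in $H$ that are parallel to a vector in $\mathscr{C}$ and miss the origin.
Write $\|F\|$ for the distance from a line $F$ to the origin.
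We rely on the following two results.

\begin{theorem}[Avila and Forni]
\label{thm:avilaForni}
If the genus is at least two there is $\epsilon_0 > 0$ such that
\[
\lim_{L \to \infty} \sup_{F \in \mathscr{L}} \vol \Big( \bigcup \big\{ \Delta_w : w \textrm{ is an $L$-block and } \|B_w F\| < e^{\epsilon_0 L} \|F\| \big\} \Big) = 0.
\]
\end{theorem}

This is \cite[Lemma~3.2]{AF07} for the cocycle induced on $H$ over $\Delta$, whose invariant measure has density bounded above and below.
The hypothesis of that lemma, that each line almost surely misses the central stable space, is verified in \cite[Section~5]{AF07} using Forni's theorem~\cite{For02}.

\begin{theorem}[Avila and Viana]
\label{thm:avilaViana}
No subspace of $H$ other than $0$ and $H$ is invariant under $B_w$ for all loops $w$.
\end{theorem}

This is a special case of the twisting property, proved in~\cite{AV07} for every irreducible permutation.

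Say that a loop $w$ \define{separates} $z \in \R^d$ if $\langle z, B_w \xi \rangle \ne 0$ for all $\xi \in \mathscr{C}$.
Note that if $w$ separates $B_{w''}^* z$ then $w'ww''$ separates $z$ for every loop $w'$.

\begin{lemma}
\label{lem:alphabet}
Suppose the genus is at least two.
For all large $L$ there are a finite set $Z$ of $L$-blocks, a positive probability vector $p$ on $Z$, and constants $s > 0$ and $\kappa < 1$ such that
\begin{enumerate}
\item $p(w) \le 2 \vol(\Delta_w)$ for all $w \in Z$;
\item $\sum_{w \in Z} p(w) \|B_w F\|^{-s} \le \kappa \|F\|^{-s}$ for all $F \in \mathscr{L}$;
\item every $z \notin H^\perp$ is separated by a member of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cones $B_\gamma^k \mathscr{C}$ converge projectively to the Perron vector $\xi_* \in H$ of $B_\gamma$.
Given $z \notin H^\perp$, Theorem~\ref{thm:avilaViana} provides a loop $w$ with $\langle z, B_w \xi_* \rangle \ne 0$, and then $\gamma^k w$ separates $z$ for large $k$.
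Being separated by a given loop is an open condition on the direction of the projection of $z$ to $H$.
By compactness, finitely many admissible loops suffice for all $z$.
For large $L$ each of them can be extended on the left to an $L$-block, using a power of a fixed branch of the first return map.

Let $Z$ consist of the $L$-blocks with $\|B_w^{\pm 1}\| \le e^{\beta L}$.
If $\beta$ is a large enough constant, independent of $L$, then $Z$ contains the blocks just described, and by \eqref{eqn:integrable} its simplices have total volume at least $1/2$.
Taking $p(w)$ proportional to $\vol(\Delta_w)$ gives (1) and (3).
The random variable $X = \log(\|B_w F\|/\|F\|)$ satisfies $|X| \le \beta L$.
By Theorem~\ref{thm:avilaForni} its mean is at least $\epsilon_0 L/2$ for all $F$ once $L$ is large.
For small $s$ the mean of $e^{-sX}$ is then at most $1 - s \epsilon_0 L/2 + (s \beta L)^2 < 1$.
\end{proof}

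\section{Linear recurrence}
\label{sec:recurrence}

Let $w_1,w_2,\dots$ be drawn from a finite set $\mathscr{S}$ of loops that begin and end with $\gamma$.
Put $W_n = w_1 \cdots w_n$, with $W_0$ empty.
The closure of $\Delta_{W_{n+1}}$ lies in $\Delta_{W_n}$, so by \eqref{eqn:contraction} these simplices have exactly one point $\lambda$ in common.
We call the corresponding $T$ \define{bounded}.
Its induction never stops, so it satisfies \define{Keane's condition} that no positive power of $T$ sends an interior endpoint of an $I_a$ to such an endpoint.
In particular $T$ is minimal.

Write $J_n$, $J_n(a)$ and $h_n$ for the data produced by $W_n$, and refer to the associated towers as those of \define{level} $n$.
Let $T_n$ be the first return map to $J_n$.
After rescaling it is bounded with the same $\mathscr{S}$.
Put $\ell_n = \min_a h_n(a)$ and $J_n(a,b) = J_n(a) \cap T_n^{-1} J_n(b)$.
From now on $c$ and $C$ denote positive constants that may change from line to line and may depend on $T$, but not on levels.
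Our choice of $\gamma$ gives
\begin{equation}
\label{eqn:balance}
h_n(a) \le D \ell_n,
\qquad
\frac{1}{D\ell_n} \le |J_n| \le \frac{1}{\ell_n},
\qquad
2 \ell_n \le \ell_{n+1} \le C \ell_n,
\end{equation}
and $|J_n(a,b)| \ge c/\ell_n$ whenever $J_n(a,b)$ is non-empty.

An interval exchange transformation satisfying Keane's condition is \define{linearly recurrent} if, for some $c > 0$ and all $k$, the intervals into which itineraries of length $k$ divide $[0,1)$ all have length at least $c/k$.
Such transformations are uniquely ergodic~\cite{Vee87}.
The last part of the next lemma is due to Oseledets~\cite{Ose66}.

\begin{lemma}
\label{lem:bounded}
Let $T$ be bounded.
\begin{enumerate}
\item $T$ and the rescaled maps $T_n$ are linearly recurrent with a common constant.
\item For every $\delta > 0$ there is $C$ such that, for all $n$, every orbit segment of length $C \ell_n$ meets every interval of length $\delta/\ell_n$.
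\item The functions $1_{I_a} \circ T^j$ with $j \in \Z$ span a dense subspace of $\lp^2(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $k$ take the least $n$ with $\ell_n \ge k$.
Every point lies in an interval $T^i J_n(a,b)$ with $0 \le i < h_n(a)$.
This interval has length at least $c/k$ and the itinerary of length $k$ is constant on it.
As $c$ depends only on $\mathscr{S}$ this proves (1).

An interval of length $\delta/\ell_n$ contains a floor of level $n+j$ for some $j$ depending only on $\delta$.
Every tower of level $n+j+1$ passes through that floor, which proves (2).

The span in (3) is invariant and contains the indicators of all $I_a$ and all $TI_a$.
So if it contains $1_{[0,x)}$ then it contains $1_{[0,Tx)}$.
Now use that the orbit of $0$ is dense.
\end{proof}

\section{Resonances}
\label{sec:resonances}

Write $Ug = g \circ T$, let $e$ be the standard character of $\R/\Z$, and let $\sigma_g$ be the spectral measure of $g$, regarded as a measure on $[0,1)$.
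Call a bounded $T$ \define{non-resonant} if
\[
\lim_{\epsilon \to 0} \limsup_{n \to \infty} \sigma_g(\{ \alpha : \dist(\alpha h_n, \Z^d) < \epsilon \}) = 0
\]
for every step function $g$ with zero integral.
By ergodicity $\sigma_g(\{0\}) = 0$ for such $g$.

If $\pi$ is type W then for every $n$ some $b \in \Upsilon$ has $\langle b, h_n \rangle = \pm 1$.
Thus $\dist(\alpha,\Z) \le C \dist(\alpha h_n,\Z^d)$ and every bounded $T$ is non-resonant.
For the rest of this section we assume instead that $\one \in H$ and that the genus is at least two, and we fix $s > 0$.

Let $W$ be a loop that is empty or ends with $\gamma$.
Put $h = B_W \one$ and $\ell = \min_a h(a)$.
For $z \in \Z^d$ define the interval
\[
A_W(z) = \{ \alpha \in \R : |\alpha h - z| < 1/4 \}.
\]
A \define{resonance} of $W$ is a vector $z \in \Z^d \cap H$ such that $A_W(z)$ is a non-empty subset of $(0,1)$.
If $A_W(z)$ meets $(0,1)$ without being contained in it then $z \in \{0,h\}$.
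Since $h$ is a primitive vector, the line $F_z = z + \R h$ through a resonance belongs to $\mathscr{L}$.
Let $\sigma^\lambda$ be the sum of the spectral measures of $1_{I_1},\dots,1_{I_d}$ for the transformation $(\lambda,\pi)$, and define
\[
\omega_W(z) = \sup_{\lambda \in \Delta_W} \sigma^\lambda(A_W(z)),
\qquad
V(W) = \sum_z \omega_W(z) \|F_z\|^{-s},
\]
where the sum is over the finitely many resonances of $W$.

\begin{lemma}
\label{lem:mass}
There is $C_1$, depending only on $\gamma$, such that $\sum_z \omega_W(z) \le C_1$.
\end{lemma}
\begin{proof}
Pick $\alpha_z \in A_W(z)$ for each resonance $z$.
Distinct resonances are distinct modulo $\Z h$, so the points $\alpha_z$ are $1/(2|h|)$-separated modulo $1$.
Each $A_W(z)$ has length at most $1/(2\ell)$, and $|\sum_{j < \ell} e(j\theta)| \ge \ell/2$ when $|\theta| \le 1/(2\ell)$.
Therefore
\[
\sigma^\lambda(A_W(z)) \le \frac{4}{\ell^2} \sum_a \int \Big| \sum_{0 \le j < \ell} e(-j\alpha_z) 1_{I_a}(T^j x) \Big|^2 \, d\mu(x).
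\]
Partition $[0,1)$ according to the floor containing $x$ and the next tower that its orbit enters.
There are at most $d^2 D \ell$ pieces, each of measure at most $1/\ell$.
On each piece the itinerary of length $\ell$ is a word $\iota$ that depends on $W$ but not on $\lambda \in \Delta_W$.
Summing over these words gives
\[
\omega_W(z) \le \frac{4}{\ell^3} \sum_{\iota} \sum_a \Big| \sum_{j : \iota_j = a} e(-j\alpha_z) \Big|^2.
\]
The large sieve inequality~\cite{MV73} states that $\sum_z |\sum_{0 \le j < \ell} x_j e(j \alpha_z)|^2 \le (\ell + \delta^{-1}) \sum_j |x_j|^2$ whenever the $\alpha_z$ are $\delta$-separated modulo $1$.
It bounds the sum over $z$ by $4 d^2 D (\ell + 2|h|)/\ell$, and $|h| \le \sqrt{d} D \ell$.
\end{proof}

\begin{lemma}
\label{lem:recursion}
If the loop $w$ begins and ends with $\gamma$ then
\[
V(Ww) \le \sum_z \omega_W(z) \|B_w F_z\|^{-s} + C_1 (8 \|B_w^{-1}\|)^s,
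\]
where the sum is over the resonances of $W$.
\end{lemma}
\begin{proof}
Put $h' = B_w h$ and $r = 1/(8\|B_w^{-1}\|)$.
We have $|h'| \ge 2|h|$ because $B_w$ is positive and $d \ge 4$.
By Lemma~\ref{lem:mass}, the resonances $z'$ of $Ww$ at distance at least $r$ from $\R h'$ contribute at most $C_1 r^{-s}$ to $V(Ww)$.

Let $z'$ be any other resonance, let $\alpha' h'$ be the nearest point to it on $\R h'$, and put $z = B_w^{-1} z'$.
For $\alpha \in A_{Ww}(z')$ we have $|\alpha - \alpha'| |h'| < 1/4$, so
\[
|\alpha h - z| \le |\alpha' h - z| + |\alpha - \alpha'| |h| < \tfrac{1}{8} + \tfrac{1}{8}.
\]
Thus $A_{Ww}(z') \subset A_W(z)$.
Since $z \notin \{0,h\}$ it is a resonance of $W$, and since $\Delta_{Ww} \subset \Delta_W$ we have $\omega_{Ww}(z') \le \omega_W(z)$.
Finally $z' + \R h' = B_w F_z$, and the map $z' \mapsto z$ is injective.
\end{proof}

\begin{lemma}
\label{lem:nonresonant}
If $T$ is bounded and $\sup_n V(W_n) < \infty$ then $T$ is non-resonant.
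\end{lemma}
\begin{proof}
As $H$ is a rational subspace, we may take $\epsilon < 1/4$ so small that every integer vector within $\epsilon$ of $H$ lies in $H$.
If $\dist(\alpha h_n,\Z^d) < \epsilon$ then either $\dist(\alpha,\Z) < 1/\ell_n$ or $\alpha \in A_{W_n}(z)$ for a resonance $z$ with $\|F_z\| < \epsilon$.
The $\sigma_g$ measure of the first set tends to zero.
Since $\sigma_g \le C \sigma^\lambda$, that of the second is at most $C \epsilon^s V(W_n)$.
\end{proof}

\section{Rigidity}
\label{sec:rigidity}

Throughout this section $T$ is bounded.
We first show that a function that can be predicted from its distant past is almost invariant under the heights of the towers.

\begin{lemma}
\label{lem:veech}
Let $\tau \ge 4D$ be an integer and let $n$ be maximal with $4D\ell_n \le \tau$.
If $g_1(x)$ and $g_2(x)$ depend only on the itinerary of $x$ at times $0 \le i \le \tau/4$ then
\[
\| U^{h_n(a)} g_2 - g_2 \| \le C \| U^\tau g_2 - g_1 \|
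\]
for every $a$, with $C$ independent of $\tau$, $g_1$ and $g_2$.
\end{lemma}
\begin{proof}
Put $\delta = \|U^\tau g_2 - g_1\|$ and $k = \lceil \tau/\ell_n \rceil$.
By \eqref{eqn:balance} we have $k \le C$.
Partition $J_n$ into intervals in two ways: let $\mathscr{P}^+$ record the $T_n$ itinerary at times $0,\dots,k-1$ and let $\mathscr{P}^-$ record it at times $-k,\dots,-1$.
By Lemma~\ref{lem:bounded}(1) the cells of $\mathscr{P}^+ \vee \mathscr{P}^-$ have length at least $c|J_n|$.
The interior endpoints of $\mathscr{P}^+$ are images of discontinuities of $T_n$ under non-positive powers, and those of $\mathscr{P}^-$ are images under positive powers.
By Keane's condition the two partitions share no interior endpoint.
Hence adjacent cells of $\mathscr{P}^+ \vee \mathscr{P}^-$ lie in a common cell of $\mathscr{P}^+$ or in a common cell of $\mathscr{P}^-$.

For $x \in J_n$ form the vectors
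\[
\Phi^+(x) = \big( g_2(T^j x) \big)_{0 \le j < \tau/2},
\qquad
\Phi^-(x) = \big( g_1(T^{j-\tau} x) \big)_{0 \le j < \tau/2},
\]
and give them the norm $|v|_*^2 = |J_n| \sum_j |v_j|^2$.
Then $\Phi^\pm$ is constant on the cells of $\mathscr{P}^\pm$.
Any $\ell_n$ consecutive images of $J_n$ are disjoint, so the mean of $|\Phi^+ - \Phi^-|_*^2$ over $J_n$ is at most $k \delta^2$.
It follows that $|\Phi^+ - \Phi^-|_* \le C\delta$ on every cell of $\mathscr{P}^+ \vee \mathscr{P}^-$.
Passing from cell to adjacent cell gives
\[
|\Phi^+(x) - \Phi^+(x')|_* \le C\delta \quad \textrm{for all } x,x' \in J_n.
\]

Fix $x' \in J_n(a)$.
For $0 \le j < D\ell_n$ the entry of $\Phi^+(x')$ with index $j + h_n(a)$ equals the entry of $\Phi^+(T_n x')$ with index $j$.
Comparing $\Phi^+(x)$ with both vectors yields
\[
|J_n| \sum_{0 \le j < D\ell_n} |g_2(T^{j + h_n(a)} x) - g_2(T^j x)|^2 \le C \delta^2
\]
for all $x \in J_n$.
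Average over $x$ and note that the sets $T^j J_n$ with $0 \le j < D\ell_n$ cover $[0,1)$.
\end{proof}

For a probability vector $\rho$ on a finite set of integers put $g_\rho = \sum_t \rho(t) U^t g$.

\begin{proposition}
\label{prop:sparse}
Let $T$ be non-resonant, let $g$ be a step function with zero integral, and let $c_1 > 0$.
There are $\tau_0$ and $N$ with the following property.
Suppose that distinct elements of the finite set $E \subset \Z$ differ by at least $\tau_1 \ge \tau_0$, that $\diam E \le R \tau_1$ for some $R \ge 1$, and that $\|g_\rho\| \ge c_1$ for every probability vector $\rho$ on $E$.
Then
\[
\# E \le (10 \log_2 R + 10)^N.
\]
\end{proposition}
\begin{proof}
We first find $\eta > 0$ and $\tau_0$ such that
\begin{equation}
\label{eqn:apart}
\| U^\tau g_{\rho_2} - g_{\rho_1} \| \ge \eta
\end{equation}
whenever $\tau \ge \tau_0$, the vectors $\rho_1,\rho_2$ are supported on $[0,\tau/4]$, and $\|g_{\rho_2}\| \ge c_1$.
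Choose $\epsilon > 0$ so that $\{ \alpha : \dist(\alpha h_n,\Z^d) < \epsilon \}$ has $\sigma_g$ measure at most $c_1^2/2$ for all large $n$.
The spectral measure of $g_{\rho_2}$ is at most $\sigma_g$ and has total mass at least $c_1^2$, so it gives mass at least $c_1^2/2$ to the complement of this set.
On the complement $\sum_a |e(\alpha h_n(a)) - 1|^2 \ge \epsilon^2$.
Thus $\sum_a \|U^{h_n(a)} g_{\rho_2} - g_{\rho_2}\|^2 \ge \epsilon^2 c_1^2/2$, and \eqref{eqn:apart} follows from Lemma~\ref{lem:veech}.

Put $\Theta = 10 \log_2 R + 10$.
Next we claim that any $E' \subset E$ with $\# E' \ge 2$ has disjoint subsets $E_1$ and $E_2$, each with at least $\# E'/\Theta$ elements, such that $\min E_2 - \min E_1 \ge 4 \diam E_i$ for $i = 1,2$.
Cut the interval spanned by $E'$ into ten equal pieces and call a piece heavy if it contains at least $\# E'/\Theta$ points of $E'$.
If two heavy pieces have at least four pieces between them we are done.
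Otherwise five consecutive pieces include all the heavy ones.
In that case discard the other five, losing fewer than $5 \# E'/\Theta$ points, and repeat with what remains.
Were this to happen $\lfloor \log_2 R \rfloor + 1$ times, we would have lost fewer than half the points while reaching an interval of length less than $\tau_1$, which contains at most one.
This is impossible, so the claim holds.

Finally we show by induction on $j$ that every $E' \subset E$ with $\# E' \ge \Theta^j$ supports some $\rho$ with $\|g_\rho\|^2 \le \|g\|^2 - j\eta^2/4$.
For $j = 0$ take a point mass.
For the inductive step take $E_1,E_2$ from the claim, and take $\rho_1,\rho_2$ supported on them from the inductive hypothesis.
Translating both and applying \eqref{eqn:apart} with $\tau = \min E_2 - \min E_1$ gives $\|g_{\rho_1} - g_{\rho_2}\| \ge \eta$.
By the parallelogram law $\rho = (\rho_1 + \rho_2)/2$ has the required property.
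Any integer $N > 4\|g\|^2/\eta^2$ therefore works.
\end{proof}

\section{Cyclic towers}
\label{sec:towers}

We attach a \define{special loop}
\[
v_i = \gamma \, \gamma_i \, \zeta_i \, \eta_i \, \gamma
\]
to the $i$th step of $\gamma$, for each $i$.
Here $\gamma_i$ consists of the first $i-1$ steps of $\gamma$, and $\zeta_i$ and $\eta_i$ will be defined in a moment.
Let $a$ and $b$ be the winner and the loser of the $i$th step.
Let $W$ be any loop and let $\lambda \in \Lambda_{Wv_i}$.
Write $h_a,h_b$ for the heights of the towers $a,b$ after $W\gamma\gamma_i$, and $\phi_a,\phi_b$ for the sums of a step function $\phi$ along them.
Ratios of heights at this stage are at most $dD^2$.

When steps of one type are repeated the winner stays the same and the losers recur cyclically.
Let $\zeta_i$ repeat the type of the $i$th step until $b$ has lost $N_0 = 3 + 3dD^2$ times.
The tower $b$ then follows the old tower $b$ once and the tower $a$ for $N_0$ consecutive times, in one order or the other.
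We call it the \define{cyclic tower}.
Its height $P = h_b + N_0 h_a$ is at least $3(h_a + h_b)$.
The \define{defect} of $\phi$ on it is
\[
\frac{|h_a \phi_b - h_b \phi_a|}{h_a + h_b}.
\]

Let $\eta_i$ be a path back to $\pi$ that forces the base of the cyclic tower to occupy a proportion at least $1 - \epsilon$ of the inducing interval.
Such a path exists for every $\epsilon > 0$, again because the simplices of the induction almost surely shrink to points.
Let $Y$ be the set of $x$ such that $x, Tx, \dots, T^{3P} x$ all lie in the cyclic tower.
Along such an orbit segment the floor number advances by one modulo $P$ at each step.
The points of the base whose next three returns are also to the base form an interval that occupies a proportion at least $1 - 4\epsilon$ of the inducing interval, and the floors over it lie in $Y$.
Ratios of heights after $W\gamma\gamma_i\zeta_i$ are bounded in terms of $\gamma$.
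So we can fix $\epsilon$, depending only on $\gamma$, such that
\begin{equation}
\label{eqn:cyclic}
\mu(Y) \ge 3/4 \quad \textrm{and $Y$ contains an interval of length at least $c/P$.}
\end{equation}
This defines finitely many special loops, which depend only on $\gamma$.

Given a step function $\phi$ and points $x,y$ put
\[
\Psi_{x,y}(k) = \sum_{0 \le j < k} \big( \phi(T^j x) - \phi(T^j y) \big).
\]

\begin{lemma}
\label{lem:drift}
Suppose the orbits of $x$ and $y$ stay in the cyclic tower at times $0,\dots,2P$ and that the difference $t$ of their floor numbers satisfies $\dist(t,P\Z) \ge \delta P$ with $\delta > 0$.
Then the oscillation of $\Psi_{x,y}$ on $[0,2P]$ is at least $\delta$ times the defect of $\phi$.
\end{lemma}
\begin{proof}
For $j \in \Z/P\Z$ let $S(j)$ be the sum of the values of $\phi$ on the floors $j,\dots,j+h_a-1$, counted cyclically.
Each difference $S(j+t) - S(j)$ is, up to sign, an increment of $\Psi_{x,y}$ within $[0,2P]$.

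We have $S(j) = \phi_a$ outside an arc of fewer than $h_a + h_b$ values of $j$, and
\[
\sum_j (S(j) - \phi_a) = h_a(\phi_b + N_0 \phi_a) - P \phi_a = h_a \phi_b - h_b \phi_a.
\]
So $|S(j) - \phi_a|$ is at least the defect for some $j$ in the arc.
Since $P \ge 3(h_a + h_b)$ there is an integer $1 \le q \le 1/\delta$ with $\dist(qt,P\Z) \ge h_a + h_b$.
Then $S(j+qt) = \phi_a$, and one of the $q$ differences leading from $S(j)$ to $S(j+qt)$ is large enough.
\end{proof}

The next lemma will let us keep the defect large.

\begin{lemma}
\label{lem:detect}
There is $c > 0$ such that every $F \in \mathscr{L}$ admits an index $i = i(F)$ with the following property.
If $a,b$ are the winner and the loser of the $i$th step of $\gamma$ and $B_{\gamma\gamma_i} F = \psi + \R \xi$ then
\[
|\xi(a) \psi(b) - \xi(b) \psi(a)| \ge c |\xi| \|F\|.
\]
\end{lemma}
\begin{proof}
The left-hand side does not depend on the choice of $\psi$ on the line.
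By homogeneity and compactness of the set of $F \in \mathscr{L}$ with $\|F\| = 1$, it is enough to show that it cannot vanish for all $i$.
Suppose it does.
Write $B_\gamma F = \psi_0 + \R\xi_0$ with $\xi_0$ positive, follow these two vectors along $\gamma$, and at each stage assign to every letter the ratio of their entries.
Each step adds the winner's entries to the loser's, and these two letters have the same ratio.
So no ratio ever changes, and each tower only visits intervals whose ratio is its own.
As $B_\gamma$ is positive all the ratios are equal.
But then $B_\gamma F$ passes through the origin.
\end{proof}

\section{Choice of lengths}
\label{sec:lengths}

\begin{proposition}
\label{prop:lengths}
Suppose the genus is at least two.
There is a set of $\lambda \in \Delta$ of Hausdorff dimension $d-1$ for which $T$ is bounded and has the following properties.
\begin{enumerate}
\item[(P1)] $T$ is non-resonant.
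\item[(P2)] There are $c,\beta > 0$ such that $\liminf_n |\langle z, h_n \rangle|/\ell_n \ge c|z|^{-\beta}$ for all $z \in \Z^d \setminus H^\perp$.
\item[(P3)] There is a non-zero $\phi \in H$ such that the vectors $\phi_n = B_{W_n}\phi$ satisfy $|\phi_{n+k}| \ge c 2^k |\phi_n|$ for all $n,k \ge 0$.
\item[(P4)] Each $w_{n+1}$ ends with a special loop, and for large $n$ the defect of $\phi$ on the cyclic tower it creates is at least $c|\phi_n|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $L$ large and let $Z,p,s,\kappa$ be as in Lemma~\ref{lem:alphabet}.
Put $p_0 = \min p$ and $\Gamma = \max_i \|B_{v_i}^{-1}\|$, and let $r$ be the number of special loops.
Fix $M$ so large that
\begin{equation}
\label{eqn:chooseM}
(2\Gamma)^s \kappa^M \le \tfrac{1}{16},
\qquad
6^d r (1-p_0)^M \le \tfrac{1}{32}.
\end{equation}
We regard elements $u$ of $Z^M$ as loops and give $Z^M$ the product measure $p^M$.
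Iterating Lemma~\ref{lem:alphabet}(2) shows that the mean of $\|B_u F\|^{-s}$ is at most $\kappa^M \|F\|^{-s}$.

Fix a positive integer vector $\xi_0 \in H$ and a line $F_0 \in \mathscr{L}$ parallel to it.
Write $\xi_n$ and $F_n$ for their images under $B_{W_n}$.
Given $W_n$ and $u_{n+1} \in Z^M$ we put $w_{n+1} = u_{n+1} v_i$, where $i = i(B_{u_{n+1}} F_n)$ comes from Lemma~\ref{lem:detect}.
We will only allow those $u_{n+1}$ that pass three tests.

\emph{The first test} is that $\|F_{n+1}\| \ge 2\|F_n\|$.
Failure implies $\|B_{u_{n+1}} F_n\| < 2\Gamma \|F_n\|$, which has probability at most $1/16$ by Markov's inequality and \eqref{eqn:chooseM}.

\emph{The second test} is imposed only when $\one \in H$.
By Lemma~\ref{lem:recursion} the mean of $V(W_{n+1})$ is at most $V(W_n)/16 + C_2$, where $C_2$ does not depend on $n$.
We require $V(W_{n+1}) \le V(W_n)/2 + 8C_2$.
This fails with probability at most $1/8$.

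\emph{The third test} needs some preparation.
Call a string $(u_1,\dots,u_k)$ of elements of $Z^M$ \define{forbidden} if there are special loops $v_{i_1},\dots,v_{i_k}$ and a vector $z \in \Z^d \setminus H^\perp$ with $|z| \le 2^k$ such that $u_1 v_{i_1} \cdots u_k v_{i_k}$ does not separate $z$.
Fix $z$ and the special loops, and reveal the $Mk$ blocks of a random string from right to left.
By Lemma~\ref{lem:alphabet}(3) each block separates the pull-back of $z$ by the loop to its right with conditional probability at least $p_0$, and if it does then the whole loop separates $z$.
There are at most $6^{dk} r^k$ choices of $z$ and the special loops.
So by \eqref{eqn:chooseM} a random string of length $k$ is forbidden with probability at most $32^{-k}$.
Put
\[
Q_n = \sum_{1 \le i \le n \le j} 16^{j-n} \, \mathbb{P} \big( (u_i,\dots,u_j) \textrm{ is forbidden} \,\big|\, u_1,\dots,u_n \big),
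\]
where $u_{n+1},u_{n+2},\dots$ are independent with law $p^M$.
Thus $Q_0 = 0$.
The mean of $Q_{n+1}$ over $u_{n+1}$ is at most
\[
\frac{Q_n}{16} + \sum_{k \ge 1} 16^{k-1} 32^{-k} = \frac{Q_n + 1}{16}.
\]
We require $Q_{n+1} < 1$.
Given $Q_n < 1$ this fails with probability at most $1/8$.
Note that when $Q_n < 1$ no forbidden string ends at $u_n$.

At every stage the allowed $u_{n+1}$ have total probability at least $1/2$.
Every infinite sequence of allowed choices determines a bounded $T$, and we now verify the four properties for it.
Property (P1) is automatic for type W permutations and otherwise follows from the second test and Lemma~\ref{lem:nonresonant}.

Before turning to the others, note that
\begin{equation}
\label{eqn:directions}
\frac{h_n}{|h_n|} - \frac{\xi_n}{|\xi_n|} \to 0
\end{equation}
because $B_{W_n}$ contracts the Hilbert metric more and more.

For (P2) let $k \ge 1$ be least with $|z| \le 2^k$ and let $n > k$.
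By the third test $w = w_{n-k+1} \cdots w_n$ separates $z$.
So the integer vector $z' = B_w^* z$ pairs with all members of the convex cone $\mathscr{C}$ with the same strict sign, and in particular $|\langle z', \xi_0 \rangle| \ge 1$.
Since $\xi_{n-k} \in B_\gamma \mathscr{C}$ we have $\xi_{n-k} - c|\xi_{n-k}| \xi_0 \in \mathscr{C}$.
Therefore
\[
|\langle z, \xi_n \rangle| = |\langle z', \xi_{n-k} \rangle| \ge c |\xi_{n-k}| \ge c \, C^{-k} |\xi_n|,
\]
and (P2) follows from \eqref{eqn:directions}.

For (P3) let $\phi$ be the point of $F_0$ orthogonal to $\lambda$.
Then $\phi_n \in F_n$ is orthogonal to the length vector of $T_n$, whose direction lies in $\Delta$.
The angle between the non-negative vector $\xi_n$ and the hyperplane orthogonal to this length vector is bounded below, so $\|F_n\| \le |\phi_n| \le C\|F_n\|$.
Now apply the first test.

For (P4) let $\phi'$, $\xi'$ and $h'$ be the images of $\phi_n$, $\xi_n$ and $h_n$ under the matrix of $u_{n+1}\gamma\gamma_i$, which is one of finitely many.
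By our choice of $i$ we have $|\xi'(a)\phi'(b) - \xi'(b)\phi'(a)| \ge c|\xi'||\phi_n|$.
Since $|\phi'| \le C|\phi_n|$, it follows from \eqref{eqn:directions} that for large $n$ the same holds with $h'$ in place of $\xi'$ and a smaller $c$.

It remains to estimate the dimension.
Choose each $u_{n+1}$ according to $p^M$ conditioned on being allowed, and let $\theta$ be the resulting law of $\lambda$.
For fixed $n$ the possible simplices $\Delta_{W_n}$ are disjoint.
By Lemma~\ref{lem:alphabet}(1) and \eqref{eqn:distortion} they satisfy
\[
\theta(\Delta_{W_n}) \le \Xi^n \vol(\Delta_{W_n}),
\qquad
\Xi = \frac{(2K)^{M+1}}{\min_i \vol(\Delta_{v_i})},
\]
and by \eqref{eqn:contraction} they have diameter at most $C_0 e^{-c_0 LMn}$.
Given a small ball of radius $\delta$, take the least $n$ with $e^{-c_0 LMn} \le \delta$.
The simplices that meet the ball lie in a ball of radius $(1+C_0)\delta$, so its $\theta$ measure is at most
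\[
C \, \Xi^n \delta^{d-1} \le C \delta^{d - 1 - \log \Xi/(c_0 LM)}.
\]
By the mass distribution principle the lengths we have constructed form a set of dimension at least $d - 1 - \log\Xi/(c_0 LM)$.
Now $\log \Xi/M$ is bounded in terms of $\gamma$ alone, so it suffices to let $L \to \infty$.
\end{proof}

\section{Proof of main theorem}
\label{sec:proof}

Suppose first that the genus is one, so that $\varsigma$ has $d-1$ orbits.
By irreducibility $\varsigma(0)$ and $\varsigma^{-1}(d)$ lie in $\{1,\dots,d-1\}$, so every orbit meets this set exactly once.
Hence all but at most two $j$ in it are fixed by $\varsigma$, which means $\pi(j+1) = \pi(j) + 1$.
As $\pi$ is not a rotation, merging the corresponding intervals turns $T$ into an exchange of three intervals with permutation $(3,2,1)$.
If $T$ is linearly recurrent then so is the merged exchange, and it has minimal self-joinings by \cite[Theorem~4.1]{FHZ05}.
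The bounded $T$ have dimension $d-1$ in $\Delta$: repeat the last paragraph of the previous proof with no tests, with $\gamma$ in place of the special loops, and with $Z$ any finite set of $L$-blocks of total volume at least $1/2$.
This settles genus one.

In higher genus Theorem~\ref{thm:main} follows from Proposition~\ref{prop:lengths}, Lemma~\ref{lem:bounded}(1) and the next result.

\begin{theorem}
A bounded interval exchange transformation with properties \textup{(P1)--(P4)} has minimal self-joinings.
\end{theorem}
\begin{proof}
Suppose $\nu$ is an ergodic self-joining that is not $\mu \times \mu$ and is not carried by the graph of a power of $T$.
By Lemma~\ref{lem:bounded}(3), after replacing $\nu$ with its image under some $T^j \times \mathrm{Id}$, there are step functions $f,g$ with $|f| \le 1$ and $\int g \, d\mu = 0$ such that
\[
\int f(x) g(y) \, d\nu(x,y) = 2.
\]
For $t \in \Z$ let $X_t$ be the set of $(x,y)$ such that $T^t x$ and $y$ lie in the same interval $I_a$.
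We have $\nu(X_t) < 1$, since otherwise $T^t x$ and $y$ would almost surely have the same itinerary and so be equal.
By the ergodic theorem and Egorov's theorem there is a set $G$ with $\nu(G) > 1/2$ on which the ergodic averages of $f \otimes g$, and those of each $1_{X_t}$, converge uniformly to their integrals.

\emph{Step 1.}
We claim that there are $c, C > 0$ and infinitely many $m$ for which some $(x,y) \in G$ satisfies
\begin{equation}
\label{eqn:oscillation}
\max_{0 \le j,j' \le C\ell_m} |\Psi_{x,y}(j) - \Psi_{x,y}(j')| \ge c|\phi_m|.
\end{equation}
Let $P_n$ and $Y_n$ belong to the cyclic tower created by $w_{n+1}$, so that $\ell_n \le P_n \le C\ell_n$.
By \eqref{eqn:cyclic} we have $\nu(Y_n \times Y_n) \ge 1/2$, so there is $(x_n,y_n) \in G \cap (Y_n \times Y_n)$.
Let $t_n$ be the floor number of $y_n$ minus that of $x_n$, reduced modulo $P_n$ so that $|t_n| \le P_n/2$.
Then $T^j y_n$ and $T^{j+t_n} x_n$ lie on the same floor whenever $\max\{0,-t_n\} \le j \le 2P_n$.
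If $t_n = t$ infinitely often then uniform convergence on $G$ gives $\nu(X_t) = 1$.
Hence $|t_n| \to \infty$.

If $\limsup |t_n|/P_n > 0$ the claim follows from Lemma~\ref{lem:drift} and (P4) with $m = n$.
Otherwise take $n$ large and let $m$ be least with $P_m \ge 2|t_n|$.
Then $|t_n| \ge cP_m$, and as $n \to \infty$ we have $m \to \infty$ and $\ell_m/\ell_n \to 0$.
Since \eqref{eqn:oscillation} is symmetric in $x$ and $y$ we may assume $t_n > 0$.
By \eqref{eqn:cyclic} and Lemma~\ref{lem:bounded}(2) there is $0 \le j \le C\ell_m$ with $T^j x_n \in Y_m$.
Lemma~\ref{lem:drift} applies to the points $T^j x_n$ and $T^{j+t_n} x_n$ in the cyclic tower of height $P_m$.
The second point has the same itinerary as $T^j y_n$ for time $2P_m$, so (P4) gives \eqref{eqn:oscillation} for $(x_n,y_n)$.

\emph{Step 2.}
Fix a large integer $k$.
Then take $m$ very large in terms of $k$, take $(x,y) \in G$ satisfying \eqref{eqn:oscillation}, and put $n = m-k$.
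The constants below depend on neither $k$ nor $m$.

An orbit segment of length at most $D\ell_n$ can be cut into passages through complete towers of levels $0,\dots,n$, with boundedly many passages at each level.
By (P3) the sum of $\phi$ along it is therefore at most
\begin{equation}
\label{eqn:fluctuation}
C \sum_{j \le n} |\phi_j| \le C|\phi_n|
\end{equation}
in absolute value.

Let $r_0 < r_1 < \cdots$ be the times at which $x$ visits $J_n$ within the range $[0,C\ell_m]$ of \eqref{eqn:oscillation}.
Let $r_i'$ be the last time not after $r_i$ at which $y$ visits $J_n$, and put $s_i = r_i - r_i'$.
Define $z_i \in \Z^d$ by counting the towers of level $n$ of each label that $x$ traverses between the times $r_0$ and $r_i$, and subtracting those that $y$ traverses between $r_0'$ and $r_i'$.
Then $|z_{i+1} - z_i| \le C$ and $|z_i| \le C^k$.
By definition and by \eqref{eqn:fluctuation},
\[
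s_i - s_0 = \langle z_i, h_n \rangle,
\qquad
|\Psi_{x,y}(r_i) - \langle z_i, \phi_n \rangle| \le C|\phi_n|.
\]
By \eqref{eqn:oscillation}, \eqref{eqn:fluctuation} and (P3), the numbers $\langle z_i, \phi_n \rangle$ span an interval of length at least $c2^k|\phi_n|$.
Consecutive ones differ by at most $C|\phi_n|$, so they take at least $c2^k$ distinct values.
By pigeonhole there are letters $a,b,b'$ and a set $\mathscr{I}$ of at least $c2^k$ indices such that the values $\langle z_i, \phi_n \rangle$ with $i \in \mathscr{I}$ are distinct and
\[
T^{r_i} x \in J_n(a), \qquad T^{r_i'} y \in J_n(b,b') \qquad \textrm{for all } i \in \mathscr{I}.
\]

For distinct $i,i' \in \mathscr{I}$ we have $z_i - z_{i'} \notin H^\perp$, because $\phi_n \in H$.
For fixed $k$ only finitely many such differences are possible.
So once $m$ is large (P2) gives
\[
|s_i - s_{i'}| = |\langle z_i - z_{i'}, h_n \rangle| \ge C^{-k} \ell_n.
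\]
Thus $E = \{ s_i : i \in \mathscr{I} \}$ is a subset of $[0,D\ell_n)$ with at least $c2^k$ elements, any two of which differ by at least $C^{-k}\ell_n$.

\emph{Step 3.}
The times $r_i$ are at most $C^k \ell_n$ and $k$ is fixed.
By uniform convergence on $G$, once $m$ is large we have
\[
\frac{1}{\ell_n} \sum_{0 \le j < \ell_n} f(T^{r_i + j} x) \, g(T^{r_i + j} y) \ge 1
\]
for all $i$.
For $i \in \mathscr{I}$ and $0 \le j < \ell_n$ the value $f(T^{r_i+j} x)$ does not depend on $i$.
Moreover $g(T^{r_i+j} y) = g(T^{s_i+j} y')$ for every $y' \in J_n(b,b')$, because $s_i + j < h_n(b) + h_n(b')$.
Averaging over $i$ according to any probability vector $\rho$ on $E$, and using $|f| \le 1$, gives
\[
\frac{1}{\ell_n} \sum_{0 \le j < \ell_n} |g_\rho(T^j y')| \ge 1
\]
for all $y' \in J_n(b,b')$.
The sets $T^j J_n(b,b')$ with $0 \le j < \ell_n$ are disjoint, so
\[
\|g_\rho\|^2 \ge \ell_n |J_n(b,b')| \ge c_1^2
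\]
for a constant $c_1 > 0$ that depends only on $T$.

By (P1), Proposition~\ref{prop:sparse} provides $\tau_0$ and $N$ for this $g$ and this $c_1$.
They do not depend on $k$, and $C^{-k}\ell_n \ge \tau_0$ once $m$ is large.
Applying the proposition to $E$ with $R = DC^k$ gives
\[
c2^k \le \# E \le (Ck)^N,
\]
which is false for large $k$.
So no such $\nu$ exists.
\end{proof}

\begin{thebibliography}{dJRS80}

\bibitem[AF07]{AF07}
A. Avila and G. Forni, \emph{Weak mixing for interval exchange transformations and translation flows}, Ann. of Math. 165 (2007), 637--664.

\bibitem[AL18]{AL18}
A. Avila and M. Leguil, \emph{Weak mixing properties of interval exchange transformations and translation flows}, Bull. Soc. Math. France 146 (2018), 391--426.

\bibitem[AV07]{AV07}
A. Avila and M. Viana, \emph{Simplicity of Lyapunov spectra: proof of the Zorich--Kontsevich conjecture}, Acta Math. 198 (2007), 1--56.

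\bibitem[CE21]{CE21}
J. Chaika and A. Eskin, \emph{Self-joinings for 3-IETs}, J. Eur. Math. Soc. 23 (2021), 2707--2731.

\bibitem[CR26]{CR26}
J. Chaika and D. Robertson, \emph{A rank one mild mixing system without minimal self joinings}, Ann. H. Lebesgue 9 (2026), 97--145.

\bibitem[dJ83]{dJ83}
A. del Junco, \emph{A family of counterexamples in ergodic theory}, Israel J. Math. 44 (1983), 160--188.

\bibitem[dJRS80]{dJRS80}
A. del Junco, M. Rahe and L. Swanson, \emph{Chacon's automorphism has minimal self joinings}, J. Analyse Math. 37 (1980), 276--284.

\bibitem[FH19]{FH19}
S. Ferenczi and P. Hubert, \emph{Rigidity of square-tiled interval exchange transformations}, J. Mod. Dyn. 14 (2019), 153--177.

\bibitem[FHZ05]{FHZ05}
S. Ferenczi, C. Holton and L. Q. Zamboni, \emph{Joinings of three-interval exchange transformations}, Ergodic Theory Dynam. Systems 25 (2005), 483--502.

\bibitem[For02]{For02}
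G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002), 1--103.

\bibitem[Gla03]{Gla03}
E. Glasner, \emph{Ergodic theory via joinings}, Math. Surveys Monogr. 101, Amer. Math. Soc., 2003.

\bibitem[Kat80]{Kat80}
A. Katok, \emph{Interval exchange transformations and some special flows are not mixing}, Israel J. Math. 35 (1980), 301--310.

\bibitem[Mas82]{Mas82}
H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982), 169--200.

\bibitem[Mil12]{Mil12}
J. S. Miller, \emph{Two notes on subshifts}, Proc. Amer. Math. Soc. 140 (2012), 1617--1622.

\bibitem[MV73]{MV73}
H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika 20 (1973), 119--134.

\bibitem[Ose66]{Ose66}
V. I. Oseledets, \emph{The spectrum of ergodic automorphisms}, Dokl. Akad. Nauk SSSR 168 (1966), 1009--1011.

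\bibitem[Rob19]{Rob19}
D. Robertson, \emph{Mild mixing of certain interval exchange transformations}, Ergodic Theory Dynam. Systems 39 (2019), 248--256. arXiv:1609.06003.

\bibitem[Rud79]{Rud79}
D. J. Rudolph, \emph{An example of a measure preserving map with minimal self-joinings, and applications}, J. Analyse Math. 35 (1979), 97--122.

\bibitem[Tsu15]{Tsu15}
M. Tsujii, \emph{On the Fourier transforms of self-similar measures}, Dyn. Syst. 30 (2015), 468--484.

\bibitem[Vee82]{Vee82}
W. A. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.

\bibitem[Vee84]{Vee84}
W. A. Veech, \emph{The metric theory of interval exchange transformations. I. Generic spectral properties}, Amer. J. Math. 106 (1984), 1331--1359.

\bibitem[Vee87]{Vee87}
W. A. Veech, \emph{Boshernitzan's criterion for unique ergodicity of an interval exchange transformation}, Ergodic Theory Dynam. Systems 7 (1987), 149--153.

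\bibitem[Via06]{Via06}
M. Viana, \emph{Ergodic theory of interval exchange maps}, Rev. Mat. Complut. 19 (2006), 7--100.

\bibitem[Zor96]{Zor96}
A. Zorich, \emph{Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents}, Ann. Inst. Fourier 46 (1996), 325--370.

\end{thebibliography}

\end{document}
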